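\documentclass[a4paper]{article}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\begin{center}
\textbf{\Large Andreev Spectroscopy of Superconducting Phase Qubits\\[0.5ex]
at Arbitrary Probe Strength}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

An electrode that probes a solid state qubit also damps it and, under
bias, drives it out of equilibrium. A dc measurement of coherence can be
interpreted only if both effects are under control. Feigel'man,
Geshkenbein, Ioffe and Blatter~\cite{FGIB} proposed to study a
superconducting phase qubit (SPQB) through the subgap conductance between
its active island and a normal wire. At $T=0$ their result reads
\begin{equation}
\sigma_A(V)=\int_0^{2eV}\!dE\,P(E)\,\sigma_A^{cl}(V-E/2e),
\label{old}
\end{equation}
where $\sigma_A^{cl}$ is the conductance at frozen phase and $P(E)$ is
the spectrum of phase correlations of the unperturbed qubit. This is the
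lowest order in the Andreev coupling. Their longer paper~\cite{FIGB}
added finite temperature and estimated the damping due to the probe, but
dropped the two-pair processes. An Andreev probe was later attached to a
persistent-current circuit~\cite{Petrashov}. In the related problem of a
qubit monitored by a normal point contact, the back-action has been
treated to lowest order in the coupling~\cite{SMM}, or with rates of
lowest order in the tunnelling amplitude of the qubit~\cite{NIBA,SN}. We
know of no finite-bias solution that avoids both expansions.

Here we give two results that hold to all orders in both quantities. The
first, Eq.~(\ref{main}), is the complete current--voltage characteristic
at any temperature and detuning, for a probe with general scattering
matrices, when the total damping of the qubit is $\alpha=1/2$. The second,
Eq.~(\ref{FL}), is the exact low-energy characteristic for every
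$\alpha<1$, including the coherent regime. It shows how to extract the
intrinsic damping when the probe is not weak.

The two states $\sigma_z=\pm1$ of the SPQB have island phases
$\varphi=\pm\pi/2$. We denote the tunnel splitting by $\Omega$ and the
flux-controlled detuning by $\varepsilon$, set $\hbar=k_B=1$, and write
$\nu=2eV$. The probe has $N$ spin-degenerate channels, described by a
$2N$-component chiral Nambu field $\Psi(x)$ of unit velocity. Its incoming
occupation is $f(E-eV\tau_z)$, with $f$ the Fermi function. All energies
are small compared with the gap, the plasma frequency and the Thouless
energy of the wire; the smallest of these sets the cutoff $1/a$. The
contact may be a single junction or the fork of Ref.~\cite{FGIB} at any
flux. It is specified by two unitary scattering matrices, one for each
qubit state, which we write as $S_\pm=S_0e^{\pm i\Lambda/2}$. The
Hermitian matrix $\Lambda$ has eigenvalues $|\lambda_r|<\pi$; this
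excludes only an eigenvalue $-1$ of $S_-^\dagger S_+$. We use the standard
Hamiltonian of a switching scatterer,
\begin{equation}
H=-i\!\int\! dx\,\Psi^\dagger\partial_x\Psi+H_{\rm env}
-\frac{\Omega}{2}\sigma_x
-\frac{\sigma_z}{2}\Big[\varepsilon+j_0+\!\int\! dx\,w(x)\Psi^\dagger\Lambda\Psi\Big].
\label{H}
\end{equation}
Here $w$ has unit area and width $\sim a$, and the fixed matrix $S_0$ acts
downstream of it. Intrinsic decoherence enters through the force $j_0$ of
an Ohmic bath with coupling $\alpha_0$ and temperature $T$. Below,
``exact'' refers to the scaling limit $a\to0$ of this model.

For any matrix $M$, let $j_M(t)=\Psi^\dagger M\Psi$ be the freely evolving
incoming flux. The total force on the qubit, $j=j_0+j_\Lambda$, obeys
\begin{equation}
[j(t),j(t')]=4\pi i\alpha\,\delta'(t-t'),\qquad
\alpha=\alpha_0+\alpha_A,\qquad \alpha_A=\frac{\tr\Lambda^2}{8\pi^2}.
\label{comm}
\end{equation}
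For a single junction the two phases differ by $\pi$, so that
$S_-=\tau_zS_+\tau_z$. Up to factors commuting with $\tau_z$, the polar
decomposition then gives $S_\pm=\bigoplus_n e^{\pm i\theta_n\tau_x/2}$,
where $\sin^2(\theta_n/2)$ are the Andreev reflection probabilities. In
this case $\alpha_A=\sum_n\alpha_n$ with $\alpha_n=\theta_n^2/4\pi^2$.

We begin with $\alpha_0+\alpha_A=1/2$. The probe may supply any part of
this damping, from an infinitesimal share to all of it. Define
\[
\gamma=\frac{\pi a\Omega^2}{2},\qquad k(t)=\frac{\pi T}{\sinh\pi Tt},\qquad
Y=\tfrac12\big(S_-^\dagger\tau_zS_--S_+^\dagger\tau_zS_+\big),
\]
and let $\bar I$ be the mean of the two frozen-qubit currents
$(e^2V/2\pi)\tr(1-S_\pm^\dagger\tau_zS_\pm\tau_z)$. Let $\hat f_0$ and
$\hat f=\hat f_0+\delta\hat f$ be the equilibrium and biased occupation
operators, with time-domain kernels $f_0(t)=ik(t+i0)/2\pi$ and
$e^{-ieV\tau_zt}f_0(t)$. Let $\hat p$ multiply by $e^{i\Lambda}-1$ for
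$-u<t<0$ and by zero elsewhere. The stationary current is then
\begin{equation}
I=\bar I+\frac{2e\gamma}{\pi}\int_0^\infty\!\!ds\int_0^\infty\!\!du\;
e^{-\gamma(s+u/2)}\,k(u)\,
{\rm Im}\big[e^{i\varepsilon u}D(u)J(s,u)\big],
\label{main}
\end{equation}
where
\begin{equation}
\begin{split}
D(u)&=\det\big[1+\delta\hat f\,\hat p\,(1+\hat f_0\hat p)^{-1}\big],\\
J(s,u)&=\tr\Big\{Y\big[(1+\hat f\hat p)^{-1}\,\delta\hat f\,
(1+\hat p\hat f_0)^{-1}\big](s,s)\Big\}.
\end{split}
\label{DJ}
\end{equation}
Neither $D$ nor $J$ needs a cutoff. Since $0\le\hat f_0\le1$, the spectrum
of $1+\hat f_0\hat p$ on $L^2(-u,0)$ lies on the chords joining $1$ to
$e^{i\lambda_r}$, so its inverse is bounded. The kernel of $\delta\hat f$
is smooth. Hence $D$ is an ordinary Fredholm determinant, and $DJ$ is
built from its first minor and stays finite at zeros of $D$. With
$\tau_z\to\tau_z/2$ labelling two leads, the same formula describes a
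normal point-contact detector.

The derivation has three steps. In the first we express the current
through incoming fields. We work in the eigenbasis of $\Lambda$ and follow
the bilinear $\Psi_r^\dagger\Psi_{r'}$ through the scatterer along
$x-t={\rm const}$. For $r=r'$ its Heisenberg equation contains only the
Schwinger term. This adds a multiple of $\dot\sigma_z$ to the outgoing
flux and drops out of the dc average. For $r\ne r'$ the bilinear is
multiplied by the time-ordered exponential of
$-\frac i2(\lambda_r-\lambda_{r'})\int w\sigma_z$. This factor equals
$e^{-i(\lambda_r-\lambda_{r'})\sigma_z/2}$ unless the qubit flips during
the transit time $a$.

Such flips do not contribute in the scaling limit. A flip carries the
vertex operator $e^{\pm i\Phi}$ with $\dot\Phi=j$ (see the next step). Its
contraction with $\Psi_r^\dagger\Psi_{r'}$ at time separation $t$ is
$|t|^{\pm b}$, where $b=|\lambda_r-\lambda_{r'}|/2\pi<1$. One flip during
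the transit therefore gives at most $\int_0^at^{-b}dt\propto a^{1-b}$, and
each pair of flips costs a factor $\Omega^2a^2\propto a^{2-2\alpha}$. Thus,
for every $\alpha<1$, the outgoing charge flux is $ej_M$ with
$M=S_\pm^\dagger\tau_zS_\pm$ taken in the instantaneous qubit state.
Subtracting it from the incoming flux $ej_{\tau_z}$ gives
\begin{equation}
I=\bar I+e\,\langle\sigma_z(t)\,j_Y(t+0)\rangle .
\label{cur}
\end{equation}

In the second step we solve for $\sigma_z$. Because the commutator
(\ref{comm}) is a number, the last term of Eq.~(\ref{H}) can be moved
exactly into the interaction picture. The tunnelling term becomes
$-\frac{\Omega}{2}\sigma^+e^{-i\varepsilon t-i\Phi(t)}+{\rm h.c.}$, with
$[\Phi(t),\Phi(t')]=-2\pi i\alpha\,{\rm sgn}(t-t')$ and
\begin{equation}
e^{i\Phi(t_1)}e^{-i\Phi(t_2)}=\Big[1+\frac{i(t_1-t_2)}{a}\Big]^{-2\alpha}
:\!\exp\Big(i\!\int_{t_2}^{t_1}\!j\,dt\Big)\!:\;.
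\label{ope}
\end{equation}
Normal ordering refers to $V=T=0$, and this relation fixes the precise
meaning of $a$. At $\alpha=1/2$ the field $\psi=e^{-i\Phi}/\sqrt{2\pi a}$
is a canonical fermion. With $d=\sigma^-$ (times a Klein factor), the qubit
becomes a level at energy $-\varepsilon$ with hybridization
$-\sqrt\gamma\,(d^\dagger\psi+\psi^\dagger d)$. This is the Toulouse
mapping~\cite{Toulouse}. The Heisenberg equation is linear,
$\dot d=(i\varepsilon-\gamma/2)d+i\sqrt\gamma\,\psi$, and after the
transient has decayed
\[
d(t)=i\sqrt\gamma\int_0^\infty\!dt'\,e^{(i\varepsilon-\gamma/2)t'}\psi(t-t').
\]
We insert this into $\sigma_z=[d^\dagger,d]$. Equation~(\ref{ope}) and its
counterpart with the factors reversed give
$[\psi^\dagger(t_1),\psi(t_2)]=\,:\!e^{i\int_{t_2}^{t_1}j}\!:/\,i\pi(t_1-t_2)$.
Adding the regions $t_1>t_2$ and $t_1<t_2$, we find
\begin{equation}
\sigma_z(t)=\frac{2\gamma}{\pi}\int_0^\infty\!\!ds\int_0^\infty\!\frac{du}{u}\,
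e^{-\gamma(s+u/2)}
:\!\sin\Big(\varepsilon u+\int_{t-s-u}^{t-s}\!j\,dt'\Big)\!:\;.
\label{sz}
\end{equation}

For a classical drive $j$, Eq.~(\ref{sz}) is the known response of the
two-state system at $\alpha=1/2$~\cite{Grifoni}. We use it as an
\emph{operator} identity, valid in any state of the incoming field. This is
necessary because $\tau_z$ does not commute with $\Lambda$. The bias is
therefore not a chemical potential for $\psi$, the state of $\psi$ is not
Gaussian, and $j_Y$ is not bilinear in $\psi$. The usual finite-bias
solution at a Toulouse point~\cite{SH} does not apply.

In the third step we average in terms of the original electrons, whose
state is Gaussian. The same device is used for the nonequilibrium
Fermi-edge singularity and in nonequilibrium bosonization~\cite{SN,FES}.
For one-particle operators $A$ and $A'$ one has~\cite{Klich}
\[
\langle e^{\Psi^\dagger A\Psi}e^{\Psi^\dagger A'\Psi}\rangle
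=\det(1-\hat f+\hat fe^Ae^{A'}).
\]
We shift time so that the integral over $j$ in Eq.~(\ref{sz}) runs over
$(-u,0)$ and $j_Y$ acts at $s>0$. Taking $e^A=1+\hat p$ and $A'=0$ gives
$\det(1+\hat f\hat p)$. Its ratio to the value at $V=0$ is $D$, because
\[
1+\hat f\hat p=\big[1+\delta\hat f\hat p(1+\hat f_0\hat p)^{-1}\big](1+\hat f_0\hat p).
\]
At $V=0$, the probe and the bath together give
$\langle:\!e^{i\int j}\!:\rangle=[uk(u)]^{2\alpha}=uk(u)$. Differentiating
with respect to $A'$ shows that inserting $j_Y(s)$ adds the factor
$\tr\{Y[(1+\hat f\hat p)^{-1}\hat f](s,s)\}$. Now
\[
(1+\hat f\hat p)^{-1}\hat f=\hat f_0(1+\hat p\hat f_0)^{-1}
+(1+\hat f\hat p)^{-1}\delta\hat f\,(1+\hat p\hat f_0)^{-1}.
\]
The first term is diagonal in the eigenbasis of $\Lambda$. It drops out of
the trace, since $Y_{rr'}\propto\sin[(\lambda_r-\lambda_{r'})/2]$ has no
diagonal part. Therefore
\[
\big\langle:\!e^{i\int_{-u}^0j}\!:j_Y(s)\big\rangle=uk(u)D(u)J(s,u).
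\]
The two operators commute for $s>0$, so the sine in Eq.~(\ref{sz}) selects
the imaginary part. The singularity $s^{-b}$ at $s\to0$ is integrable.
Substitution into Eq.~(\ref{cur}) completes the derivation of
Eq.~(\ref{main}).

As a first application we find the shape of the conductance dip at the
degeneracy point, predicted qualitatively in Ref.~\cite{FGIB}. Take a
single junction, for which $Y=\bigoplus_n\tau_y\sin\theta_n$, at $T=0$ and
to first order in $V$. Then $\delta\hat f$ has the constant kernel
$eV\tau_z/2\pi$, and $\hat f_0$ projects on functions analytic in the upper
half-plane. Following Ref.~\cite{ND}, introduce
$X(t)=(1+u/t)^{\Lambda/2\pi}$. Its values above and below the cut $(-u,0)$
obey $X_-=e^{i\Lambda}X_+$. Hence $\hat pX_+=X_--X_+$ and
$(1+\hat f_0\hat p)X_+=1$; likewise $X_-^{-1}(1+\hat p\hat f_0)=1$. With
$\ell=\ln(1+u/s)$ this gives
\[
J=\frac{eV}{2\pi}\tr\big[YX(s)\tau_zX^{-1}(s)\big]
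=-\frac{i\nu}{2\pi}\sum_n\sin\theta_n\,\sinh\frac{\theta_n\ell}{\pi}.
\]
We integrate over $u$ at fixed $y=1+2s/u=\coth(\ell/2)$ and introduce the
polarization $m=\langle\sigma_z\rangle=(2/\pi)\arctan(2\varepsilon/\gamma)$:
\[
I=\frac{e\nu}{2\pi}\sum_n\Big[1-\cos\theta_n-\frac{2}{\pi}\sin\theta_n
\int_1^\infty\frac{y\,\sinh(\theta_n\ell/\pi)\,dy}{y^2+\tan^2(\pi m/2)}\Big].
\]
The denominator is proportional to $(\cosh\ell+\cos\pi m)/(\cosh\ell-1)$.
We integrate by parts and use
\[
\int_0^\infty\frac{\sin x\,\cosh(\theta\ell/\pi)}{\cosh\ell+\cos x}\,d\ell
=\frac{\pi\sin(\theta x/\pi)}{\sin\theta},
\]
integrated over $\pi m<x<\pi$. The $y$ integral is then
$\pi(\cos m\theta_n-\cos\theta_n)/(2\sin\theta_n)$, and
\begin{equation}
\sigma_A(0)=\frac{4e^2}{h}\sum_n\sin^2\frac{m\theta_n}{2}.
\label{dip}
\end{equation}
The dip reaches zero at every transparency. Equation~(\ref{dip}) agrees
with the Friedel rule, by which the scattering matrix at $T=0$ is
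$e^{im\Lambda/2}$. This tests Eq.~(\ref{main}) to all orders in $\theta_n$,
including the neglect of flips during the transit.

The many-channel tunnel contact of Ref.~\cite{FGIB} is the limit
$\theta_n\to0$ at fixed $\alpha_A$, where
$\bar I=\sigma_A^{cl}V=\pi e\alpha_A\nu$. Cumulants of $j_\Lambda$ and
$j_Y$ of order $q$ scale as $\sum_n\theta_n^q$, and their means vanish.
Only the pair correlators survive:
\[
\langle j_\Lambda(t)j_\Lambda(0)\rangle=-2\alpha_Ak^2(t)\cos\nu t,\qquad
\langle j_\Lambda(-t)j_Y(0)\rangle=-2\alpha_Ak^2(t)\sin\nu t .
\]
Thus $D=e^{-Q}$ and $J=-2i\alpha_A\int_s^{s+u}k^2\sin\nu t\,dt$, and
Eq.~(\ref{main}) reduces to quadratures:
\begin{equation}
\begin{split}
\frac{I}{\sigma_A^{cl}V}&=1-\frac{4\gamma}{\pi^2\nu}
\int_0^\infty\!\!du\,k(u)\cos(\varepsilon u)\,e^{-\gamma u/2-Q(u)}
\int_0^\infty\!\!ds\,e^{-\gamma s}\!\int_s^{s+u}\!\!dt\,k^2(t)\sin\nu t,\\
Q(u)&=2\alpha_A\int_0^u\!dt\,(u-t)(1-\cos\nu t)\,k^2(t).
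\end{split}
\label{tun}
\end{equation}
Setting $Q=0$ gives the lowest order in $\alpha_A$, which at $T=0$ is
Eq.~(\ref{old}) for a short wire and $\alpha_0=1/2$. The factor $e^{-Q}$
sums all higher orders, and at large bias it matters however weak the probe
is. For $T=\varepsilon=0$, $\nu\gg\gamma$ and $\nu u\gg1$, the integral
over $s$ tends to $\pi/2$, while $Q\simeq\pi\alpha_A\nu u$. For
$\alpha_A\ll1$ we obtain, with logarithmic accuracy,
\[
\sigma_A^{cl}V-I=2e\gamma\alpha_A\ln\frac{\nu}{\gamma+2\pi\alpha_A\nu}.
\]
The current deficit saturates once the pairs arrive faster than the qubit
relaxes, whereas Eq.~(\ref{old}) has it grow without bound.

We now drop the condition $\alpha=1/2$. Let
$\chi=\partial\langle\sigma_z\rangle/\partial\varepsilon$ be the
equilibrium susceptibility at $\varepsilon=T=0$. It equals $1/\Omega$ for
$\alpha\to0$ and $4/\pi\gamma$ for $\alpha=1/2$. For a single junction with
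arbitrary $\theta_n$ and any $\alpha<1$, the leading term of the current at
$\nu,|\varepsilon|,T\ll1/\chi$ is
\begin{equation}
\begin{split}
I&=\pi e\alpha_A\chi^2\nu\Big[\varepsilon^2
+\frac{\alpha_0}{3}\,(\nu^2+4\pi^2T^2)
+\frac{4\alpha_*}{3}\,(\nu^2+\pi^2T^2)\Big],\\
\alpha_*&=\alpha_A-\frac{1}{\alpha_A}\sum_n\alpha_n^2 .
\end{split}
\label{FL}
\end{equation}

To derive this we use a known result. The Ohmic two-state system with
$\alpha<1$ is equivalent to the anisotropic Kondo model~\cite{Toulouse}. It
flows to a local Fermi liquid whose leading irrelevant operator is the
square of the field to which the spin couples~\cite{Kondo}. This is a
property of the Hamiltonian, so it applies to the biased low-energy state
as well. The detuning enters Eq.~(\ref{H}) only through $\varepsilon+j$,
and symmetry under reversal of both $\sigma_z$ and $\varepsilon+j$ forbids
odd terms. Hence
\[
H_{\rm eff}=-\frac{\chi}{4}:\!(\varepsilon+j)^2\!:\,,
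\]
with the coefficient fixed by $\sigma_z=-2\,\partial H/\partial\varepsilon$.

Write $j_\Lambda=B+B^\dagger$ with $B=\sum_n\theta_nB_n$, where
$B_n=\Psi_n^\dagger\tau_-\Psi_n$ removes a pair from channel $n$. The terms
of $H_{\rm eff}$ that transfer charge are $-\frac{\chi}{2}\varepsilon B$,
$-\frac{\chi}{2}j_0B$, $-\frac{\chi}{4}B^2$ and their conjugates. The first
two carry $2e$ and the third carries $4e$; they lead to different final
states. The Pauli principle gives $B_n^2=0$. With $k=k(t-i0)$, the
correlators are
\begin{gather*}
\langle B^\dagger(t)B(0)\rangle=-\alpha_Ak^2e^{i\nu t},\qquad
\langle j_0(t)j_0(0)\rangle=-2\alpha_0k^2,\\
\langle B^{\dagger2}(t)B^2(0)\rangle=2\alpha_A\alpha_*k^4e^{2i\nu t}.
\end{gather*}
Since $H_{\rm eff}$ is small at low energy, the golden rule gives the
leading term at any $\theta_n$, as for two-particle scattering in a Kondo
dot~\cite{Sela}. The forward minus backward rates follow from
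\[
\int\!dt\,2i\sin(Et)\,k^2=-2\pi E,\qquad
\int\!dt\,2i\sin(Et)\,k^4=\frac{\pi}{3}E\,(E^2+4\pi^2T^2).
\]
Multiplying each rate by its charge gives the three terms of
Eq.~(\ref{FL}).

The two calculations are independent and agree where they overlap. The
$\varepsilon^2$ term reproduces Eq.~(\ref{dip}) at small $m$. For the cubic
term, expand Eq.~(\ref{tun}) at $T=\varepsilon=0$, using
$Q\simeq\alpha_A\nu^2u^2/2$, $\int_1^\infty\ell\,dy/y=\pi^2/4$ and
$\int_1^\infty\ell\,dy/y^3=1$. The linear term cancels, leaving
$I=(16e/3\pi\gamma^2)\,\alpha_A(\frac12+3\alpha_A)\nu^3$. This is
Eq.~(\ref{FL}) with $\alpha_0=\frac12-\alpha_A$ and $\alpha_*=\alpha_A$.

At $T=0$ the bottom of the dip therefore has the form
\begin{equation}
\frac{dI}{dV}=2\pi e^2\alpha_A\chi^2
\big[\varepsilon^2+(\alpha_0+4\alpha_*)(2eV)^2\big].
\label{ratio}
\end{equation}
The ratio of its curvatures in $2eV$ and in $\varepsilon$ is
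$\alpha_0+4\alpha_*$, independent of $\Omega$, $\chi$ and the cutoff.
Equation~(\ref{old}) gives $\alpha_0$ for this ratio. For a many-channel
probe the true value is $\alpha_0+4\alpha_A$, so adding the damping
$\alpha_A$ to $P(E)$ recovers only a quarter of the correction. For a
\emph{single-channel} probe $\alpha_*=0$, and the ratio is exactly the
intrinsic damping at any transparency. For other probes the two parts can be
separated by the shot noise. The $2e$ and $4e$ events are rare and
independent, so at $\varepsilon=T=0$ the effective charge is
$2e(\alpha_0+8\alpha_*)/(\alpha_0+4\alpha_*)$.

We have not obtained the full crossover for $\alpha\ne1/2$. A long wire,
whose frozen-phase pair rate is $W(E)=\kappa\sqrt E$, also lies outside the
model (\ref{H}). For it we have only golden-rule results. They apply to a
weak many-channel probe and an otherwise ideal qubit at $T=\varepsilon=0$,
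when $|\nu-\Omega|$ exceeds the linewidth. Below threshold two pairs tunnel
through the virtually excited qubit, and
\[
I=\frac{4e}{2}\int_{-\nu}^{\nu}\frac{d\omega}{2\pi}
\Big(\frac1{\Omega-\omega}+\frac1{\Omega+\omega}\Big)^2W(\nu+\omega)W(\nu-\omega)
=\frac{2e\kappa^2\nu^2}{\Omega\sqrt{\Omega^2-\nu^2}} .
\]
Above threshold, excitation and relaxation alternate with rates
$W_\mp=W(\nu\mp\Omega)$, and each transfers a pair. As in Ref.~\cite{SMM},
the rate equation gives $I=4eW_+W_-/(W_++W_-)$. For an ideal qubit the
square-root singularity thus has twice the amplitude given by
Eq.~(\ref{old}).

Finally, we estimate the size of these effects. For a tunnel probe
$\alpha_A=\hbar\sigma_A^{cl}/2\pi e^2\approx0.65\,{\rm k}\Omega\times\sigma_A^{cl}$.
(The estimate of Ref.~\cite{FIGB}, based on an action quadratic in
$\varphi$, is larger by a factor $\pi^2/4$.) The subgap resistances of
$0.1$--$10$~M$\Omega$ suggested in Ref.~\cite{FGIB} give $4\alpha_A$ between
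$3\times10^{-2}$ and $3\times10^{-4}$. For a short wire and a qubit with
smaller $\alpha_0$, the low-voltage current at degeneracy is carried mostly
by the $4e$ process; an atomic or gate-defined single-channel contact
removes this background. The solvable case $\alpha=1/2$ needs no additional
bath. It is reached with a many-channel contact of subgap resistance
$1.3$~k$\Omega$, or with eight channels of Andreev reflection probability
$1/2$.

\end{document}
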